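\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\case}[1]{\smallskip\par\noindent\emph{Case #1:}~}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\TPP}{\mathrm{TPP}}
\newcommand{\NTPP}{\mathrm{NTPP}}

\title{Nested Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maps in which a region may contain others, as a country contains its provinces, but no two regions partially overlap. Chen, Grigni, and Papadimitriou conjectured in 1999 that one can decide in polynomial time whether given pairwise relations are realized by such a map. We prove that the problem is NP-complete, even when only two regions have subregions. It is also hard for maps in which at most four regions lie side by side at any point, and it is polynomial for three. We then classify planar topological inference over every set of basic RCC-8 relations as polynomial or NP-complete.
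\end{abstract}

\section{Introduction}

\subsection{Motivation and Definition}

A gazetteer lists the countries and provinces of some continent. For every two of them it records whether they lie apart, whether they touch, or whether one is part of the other. Each is said to be in one piece, without holes. The accompanying map has been lost. Can we tell whether the gazetteer could be correct?

This is a case of the \emph{topological inference problem} of Grigni, Papadias, and Papadimitriou~\cite{GPP}. The general problem also allows regions to overlap. It then includes the recognition of string graphs, and so it is NP-hard~\cite{K}. Its decidability was long open; it is now known to be in NP~\cite{SS,SSS}.

Political regions do not overlap, and Chen, Grigni, and Papadimitriou~\cite{CGP} proposed that this should make inference easier. They began with regions that only touch or lie apart, which leads to the class of \emph{map graphs}. Thorup~\cite{T} gave a polynomial-time recognition algorithm for this class. The concluding section of~\cite{CGP} conjectures that the problem stays polynomial when regions may also contain one another. That conjecture is the subject of this paper.

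\begin{definition}
A \emph{region} is a subset of the plane homeomorphic to a closed disc. Two distinct regions are related in exactly one of the following ways, given with their RCC-8 names~\cite{RCC}:
\begin{enumerate}
\item They are \emph{disjoint} ($\DC$).
\item They \emph{meet} ($\EC$): they intersect, but their interiors do not.
\item One is \emph{inside} the other. The inclusion is \emph{tangential} ($\TPP$) if the boundaries intersect, and \emph{strict} ($\NTPP$) otherwise.
\item They \emph{overlap} ($\PO$): their interiors intersect, and neither contains the other.
\end{enumerate}
A \emph{table} prescribes one relation for each pair from a finite set of names, including the direction of each inclusion. A \emph{model} assigns a region to each name so that all the prescribed relations hold. A \emph{nested table} uses only ``disjoint'', ``meet'', and ``inside'', without specifying the kind of inclusion. Its models are \emph{nested maps}.
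\end{definition}

We use the same letter for a name and its region. We omit equality, since equal names can be merged. The \emph{width} of a model is the largest number of regions that have pairwise disjoint interiors and a common point. Thus the $k$-maps of~\cite{CGP} are the nested maps of width at most $k$ that have no inclusions.

\subsection{Examples}

Our three examples start from a ring of six regions $x_0,\dots,x_5$, each meeting its two neighbors, and two regions $N$ and $S$ that meet all six and each other. Pairs that we do not mention are disjoint. As we shall see, the ring separates $N$ from $S$. They can reach each other only between two consecutive ring regions, and each such ``gate'' offers a single point.

First, add a province $K$ inside $N$ that meets $x_0$, $x_1$, and $S$, and a province $W$ inside $S$ that meets $x_0$, $x_1$, and $N$. The provinces need the same gate, but they must be disjoint. So there is no model, although every subtable without inclusions has one.

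Second, let $K$ also meet $x_3$ and $x_4$. Now there is a model, because $K$ can use the other gate. The requirement that $K$ meet $S$ has become a disjunction.

Third, remove $K$ and $W$, and put two provinces inside $N$ that meet each other and all of $x_0,x_1,x_2$, but not $S$. Their contacts with the ring must cross at one of two gates, and $S$ cannot use that gate. So this pair acts as a Boolean variable.

\subsection{Summary of Results}

We prove that deciding whether a nested table has a model is NP-complete (Theorem~\ref{thm:main}). Hence the conjecture of~\cite{CGP} is false unless $\mathrm P=\mathrm{NP}$. The hard instances have only two regions with subregions.

We also locate the boundary of tractability in two ways. In terms of width, the problem is NP-hard for width four and polynomial for width three (Theorems~\ref{thm:four} and~\ref{thm:three}). In terms of the permitted relations, inference is NP-complete when they include one of the sets
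\[
\{\DC,\PO\},\qquad \{\EC,\PO\},\qquad \{\DC,\EC,\TPP\},
\]
and polynomial otherwise (Theorem~\ref{thm:dichotomy}). This classification combines Theorem~\ref{thm:main} with known results on string graphs, outerstring graphs, and map graphs. Along the way we confirm a second conjecture of~\cite{CGP}: map recognition is NP-complete when some pairs are left unspecified (Theorem~\ref{thm:partial}).

The closest earlier work on nested maps is by Chen and He~\cite{CH}. They gave an $O(n\log n)$-time algorithm for the case where no four leaf regions meet at a point and every other region is the union of its descendants. Chen, He, and Kao~\cite{CHK} proved NP-completeness of a related embedding problem, motivated by regions that need not be connected; their problem is polynomial when the prescribed vertex sets are connected. For arbitrary regular closed sets in place of discs, every table can be tested in polynomial time (see~\cite{RN}).

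The freedom of choice in our second example appears in~\cite[Section~5.1]{CGP} as a ``separating edge''. There it is harmless, since any of the choices will do. With inclusions, the two sides of a ring can each carry a planar system of such choices, and the two systems compete for the same gates.

Section~\ref{sec:fund} develops the properties of rings. Section~\ref{sec:hard} gives the main reduction, Section~\ref{sec:width} treats bounded width, and Section~\ref{sec:vocab} proves the classification.

\section{Nested Map Fundamentals}\label{sec:fund}

In this section we work on the sphere. The models that we construct leave some point uncovered, so our reductions apply equally to the plane and to the spherical maps of~\cite{CGP}.

\subsection{Two Planarity Lemmas}

We use the witness graphs of~\cite[Theorem~2.2]{CGP}. Take some regions with pairwise disjoint interiors, and a finite set $P$ of their boundary points. Since each region is the closure of its interior, no region contains an interior point of another. In each region choose an interior \emph{center}, and join it to the points of $P$ on the boundary by the images of radii. The result is a plane bipartite graph, the \emph{witness} on $P$.

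\begin{lemma}\label{lem:k33}
Let $U_1,U_2,U_3,V_1,V_2,V_3$ be regions with pairwise disjoint interiors, such that each $U_i$ meets each $V_j$. Then some point lies in two of the $U_i$ and two of the $V_j$.
\end{lemma}

\begin{proof}
Choose a point in each $U_i\cap V_j$, and form the witness. If the conclusion fails, then each chosen point lies in only one $U_i$ or in only one $V_j$. Contract it into the center of that region. The resulting planar graph contains $K_{3,3}$, a contradiction.
\end{proof}

A \emph{ring} is a cyclic sequence of $m\ge 6$ regions $x_0,\dots,x_{m-1}$ in which consecutive regions meet and all other pairs are disjoint. Indices are taken modulo $m$. \emph{Gate $i$} is the pair $\{x_{i-1},x_i\}$.

\begin{lemma}\label{lem:ring}
Let $N$ and $S$ be regions with disjoint interiors, each meeting every region of a ring. For every $i$, choose any point $p_i\in x_{i-1}\cap x_i$. Then:
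\begin{enumerate}
\item $N\cap S\subseteq\{p_0,\dots,p_{m-1}\}$.
\item If a region $U$ intersects both $N$ and $S$, and its interior misses the ring, then $U$ contains some $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ consist of the $p_i$ and one point from each of $N\cap x_j$ and $S\cap x_j$, for $j=0,2,4$. The witness on $P$ has a cycle $J$ through the $p_i$ and the centers of the ring regions. Apart from the $p_i$, this Jordan curve lies in the interiors of the ring regions. So the interiors of $N$, $S$, and $U$ each lie on one side of $J$, and these regions can intersect $J$ only at the $p_i$.

Suppose $N$ and $S$ were on the same side. Consider the six two-edge paths from their centers, through the chosen points, to the centers of $x_0,x_2,x_4$. None enters the other side of $J$: the second edge of such a path either belongs to $J$, or starts on the side of $N$ and $S$ and reaches $J$ only at its end. Put a new vertex on the other side, and join it there to the centers of $x_0,x_2,x_4$. These three regions are pairwise disjoint, so we may contract the middle point of each path into the center of its $x_j$. This gives a planar $K_{3,3}$.

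Hence $N$ and $S$ are on opposite sides, and $N\cap S\subseteq J$. This proves Statement~1. The region $U$ is on the side opposite to one of $N$ and $S$, so it intersects that region on $J$. This proves Statement~2.
\end{proof}

\subsection{Ring Tables}

All the tables in our main reductions have the following form. A node of a tree counts as one of its own ancestors.

\begin{definition}
A \emph{ring table} is specified by:
\begin{enumerate}
\item ring regions $x_0,\dots,x_{m-1}$, where $m\ge 6$;
\item a tree of \emph{northern} regions with root $N$, and a tree of \emph{southern} regions with root $S$;
\item for each tree region a set of ring regions, its \emph{base}; each root has the whole ring as its base, and the base of a child is contained in that of its parent;
\item some pairs of sibling leaves, called \emph{companions};
\item some pairs $(U,V)$ with $U$ northern and $V$ southern, called \emph{demands}.
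\end{enumerate}
Each tree region is inside its proper ancestors. Consecutive ring regions meet, each tree region meets the members of its base, and companions meet. For each demand $(U,V)$, every ancestor of $U$ meets every ancestor of $V$. All other pairs are disjoint.
\end{definition}

A gate is \emph{available} to a demand $(U,V)$ if it is contained in the bases of both $U$ and $V$. Two companions are \emph{twins} if both have base $\{x_{i-1},x_i,x_{i+1}\}$ and neither occurs in a demand. We say that they \emph{guard} gates $i$ and $i+1$.

\begin{lemma}\label{lem:route}
Suppose a ring table has a model. Then we can declare some gates \emph{shut}, and \emph{route} each demand through an available gate that is not shut, so that:
\begin{enumerate}
\item Each pair of twins guards at least one shut gate.
\item If $(U,V)$ and $(U',V')$ are routed through the same gate, then the table says that $U$ meets $V'$.
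\end{enumerate}
\end{lemma}

\begin{proof}
Let $T,T'$ be northern twins guarding gates $i$ and $i+1$. Both are disjoint from $S$. Apply Lemma~\ref{lem:k33} to $T,T',S$ and $x_{i-1},x_i,x_{i+1}$. The resulting point lies in $T\cap T'$, and hence not in $S$. Since $x_{i-1}$ and $x_{i+1}$ are disjoint, it lies in both regions of gate $i$ or in both regions of gate $i+1$. The same holds for southern twins, with $N$ in place of $S$.

Declare gate $i$ shut if $x_{i-1}\cap x_i$ has a point outside $N\cap S$. We have just proved Statement~1. For each shut gate let $p_i$ be such a point, and for the other gates choose $p_i\in x_{i-1}\cap x_i$ arbitrarily.

For a demand $(U,V)$, the set $U\cap V$ is a nonempty subset of $N\cap S$. By Lemma~\ref{lem:ring}(1) it contains some $p_i$; route the demand through gate $i$. This gate is not shut, because $p_i\in N\cap S$. It is available, because $p_i$ lies in $U$, $V$, $x_{i-1}$, and $x_i$. If $(U',V')$ is routed through the same gate, then $p_i\in U\cap V'$, which proves Statement~2.
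\end{proof}

\subsection{Drawing a Ring Table}

We describe our models by coordinates on the circle $C=\mathbb R/m\mathbb Z$. Region $x_i$ will lie over the interval $[i,i+1]$, so gate $i$ lies at the point $i$. Two subsets of $C$ are \emph{noncrossing} if $C$ can be cut at two points into two closed arcs, one containing each set.

\begin{definition}
A \emph{plan} for a ring table declares some gates \emph{open}, and gives each tree region at least three points of $C$, its \emph{feet}. All feet are multiples of $1/4$, and every such multiple is a foot of $N$ and of $S$. We require:
\begin{enumerate}
\item[(P1)] The feet of a child form a proper subset of those of its parent.
\item[(P2)] $U$ has a foot in $[i,i+1]$ if and only if $x_i$ is in its base.
\item[(P3)] Siblings have noncrossing sets of feet. They share exactly one foot if they are companions, and none otherwise.
\item[(P4)] A northern and a southern region share a foot at an open gate if and only if the table says that they meet.
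\end{enumerate}
\end{definition}

Let $n_i$ be the number of minimal regions among the northern regions with foot $i$, and define $s_i$ likewise for the south. The \emph{load} of gate $i$ is $2+n_i+s_i$ if it is open, and $2+\max(n_i,s_i)$ otherwise.

\begin{lemma}\label{lem:draw}
A ring table with a plan has a model in which every inclusion is tangential, and whose width is the largest load of a gate.
\end{lemma}

\begin{proof}
Give the sphere longitude $\theta\in C$ and latitude $y\in[-\pi/2,\pi/2]$. Choose a continuous $h:C\to[0,1]$ that vanishes exactly at the open gates, and let
\[
x_i=\{(\theta,y):\ \theta\in[i,i+1],\ |y|\le h(\theta)\}.
\]
These regions form a ring. The caps $y\ge h(\theta)$ and $y\le -h(\theta)$ are closed discs, and they intersect exactly at the open gates. Identify each cap with a round disc whose boundary is parametrized by $\theta$. Let each tree region be the convex hull of its feet in its own cap. It is a polygon, and it touches the boundary of the cap only at its feet.

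By (P1) the prescribed inclusions hold and are tangential. Condition (P2) gives the relations with the ring, and (P4) gives those between north and south. By (P3), two siblings lie on opposite sides of a chord, and they intersect only in their common foot, if any. Since companions are leaves, all other incomparable regions in one cap are disjoint. The polygons do not fill the caps, so some point is uncovered. Finally, three regions with disjoint interiors can share a point only at a gate, where the load counts them.
\end{proof}

We always place twins in one of two ways. For twins guarding gates 1 and 2, the two sets of feet are as follows; for other gates we shift the coordinates.
\[
\begin{array}{lll}
\text{\emph{sitting at gate} 1:} & \{0.5,\ 1,\ 2.5\}, & \{1,\ 1.5,\ 2.25\};\\
\text{\emph{sitting at gate} 2:} & \{0.5,\ 2,\ 2.5\}, & \{0.75,\ 1.5,\ 2\}.
\end{array}
\]
In both cases the pair satisfies (P2) and (P3), and neither twin has a foot at the other gate.

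\subsection{Unspecified Pairs}

The ring alone settles the second conjecture of~\cite{CGP}. A \emph{partial table} says that certain pairs meet and certain pairs are disjoint. Each remaining pair may do either, and there are no inclusions or overlaps.

\begin{theorem}\label{thm:partial}
Deciding whether a partial table has a model is NP-complete.
\end{theorem}

\begin{proof}
For membership in NP, guess the missing relations and apply \cite[Corollary~2.4]{CGP}. For hardness we reduce from 6-colorability of a graph $G$. Take a ring of six regions, and regions $N,S$ meeting all six and each other. For each vertex $v$, add a region $U_v$ that meets $N$ and $S$. For each edge $\{u,v\}$, require $U_u$ and $U_v$ to be disjoint. Leave all other pairs involving a region $U_v$ unspecified.

In a model, each $U_v$ contains some $p_i$ by Lemma~\ref{lem:ring}(2). Giving $v$ the color $i$ yields a proper coloring. Conversely, given a coloring, draw the ring, $N$, and $S$ by Lemma~\ref{lem:draw} with all gates open. At each gate the northern cap has an uncovered wedge. For each $v$ of color $i$, put a thin triangle $U_v$ in the wedge at gate $i$, with one corner at the gate, so that these triangles are otherwise disjoint.
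\end{proof}

\section{Recognizing Nested Maps Is Hard}\label{sec:hard}

\begin{theorem}\label{thm:main}
Deciding whether a nested table has a model is NP-complete. This holds even if only two regions have regions inside them, and it also holds if every inclusion is required to be tangential.
\end{theorem}

Membership in NP follows from~\cite{SS,SSS}, after guessing the kind of each inclusion. We prove hardness by a reduction from planar satisfiability. Clauses will be northern provinces, and variables will be pairs of twins. Southern provinces, called wires, will connect the two.

\subsection{Arranging the Formula}

We use the following standard restriction of Lichtenstein's problem~\cite{L}; see~\cite{DJPSY}. It is obtained by replacing each variable with a cycle of implications among its copies.

\begin{fact}\label{fac:sat}
Satisfiability is NP-complete for CNF formulas with a planar incidence graph, in which each clause has two or three literals, and each variable occurs exactly twice positively and once negatively.
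\end{fact}

Fix such a formula $\varphi$. An \emph{occurrence} is an edge of its incidence graph. A \emph{pattern} is one of the sign sequences $(+,+,-)$ and $(+,-,+)$.

\begin{lemma}\label{lem:arrange}
For either pattern, we can in polynomial time place distinct points on a circle, a \emph{start} and an \emph{end} for each occurrence, so that:
\begin{enumerate}
\item The three starts of each variable are consecutive, and their signs follow the pattern.
\item The pairs $\{\text{start},\text{end}\}$ of different occurrences are noncrossing.
\item The sets of ends of different clauses are noncrossing.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the incidence graph on the sphere. The midpoints of the edges divide it into clause stars and variable stars. Enclose each clause star in a thin disc, with its midpoints on the boundary. At each variable vertex, put a small disc in one of the three corners, touching the drawing only at that vertex. Make all these discs disjoint.

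The variable stars are disjoint trees, so their complement is connected. Hence, as long as there are at least two discs, some arc joins two of them and avoids the variable stars and, except at its endpoints, all the discs. Thicken this arc to merge the two discs. Each such step takes place in one face of the current drawing, so the process takes polynomial time. It ends with a single disc $D$. The clause stars are inside $D$, the variable stars are outside, and the midpoints and variable vertices are on the boundary.

Let the ends be the midpoints. Split each variable vertex into three consecutive starts, one for each of its edges. Statements~2 and~3 follow from planarity outside and inside $D$. The three corners at a variable give the three cyclic shifts of its sign sequence. One of these is the required pattern, so we obtain Statement~1 by choosing that corner.
\end{proof}

We build a ring in this cyclic order. The three starts of each variable are replaced by a \emph{block} of consecutive ring regions. The end of each occurrence $e$ is replaced by two consecutive ring regions, the \emph{port} of $e$. Between any two successive blocks or ports we insert one \emph{spacer} region, which will belong only to the bases of $N$ and $S$. Within each block or port we use local coordinates, with regions $x_0,x_1,\dots$ and internal gates $1,2,\dots$. A port thus has a single gate.

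\subsection{The Table}

Apply Lemma~\ref{lem:arrange} with the pattern $(+,+,-)$, and give each block three regions. The children of $N$ and $S$ are all leaves, as follows.
\begin{itemize}
\item For each clause $c$, a child $K_c$ of $N$. Its base is the union of the ports of the occurrences in $c$, and it has the demand $(K_c,S)$.
\item For each variable, twin children of $N$ that guard gates 1 and 2 of its block.
\item For each occurrence $e$, a child $W_e$ of $S$, its \emph{wire}, with the demand $(N,W_e)$. Its base consists of the port of $e$ and one gate in the block of its variable: gate 1 if $e$ is positive, and gate 2 if $e$ is negative. The two positive wires of a variable are companions.
\end{itemize}
Because of the spacers, the only gates available to $(K_c,S)$ are the ports of $c$. The only gates available to $(N,W_e)$ are its port and its gate in the block.

\subsection{Correctness}

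\begin{lemma}\label{lem:sound}
If the table has a model, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:route}. Make a variable true if gate 2 of its block is shut, and false otherwise. In the latter case gate 1 is shut. Thus the block gate of every false occurrence is shut.

Let $c$ be a clause. Its demand is routed through the port of some occurrence $e$ in $c$. Since $K_c$ and $W_e$ are disjoint, $(N,W_e)$ is not routed through that port. So it is routed through its block gate, which is therefore not shut. Hence $e$ is true.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then the table has a plan.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. In the port of an occurrence $e$ in a clause $c$, give both $K_c$ and $W_e$ the feet $0.5$ and $1.5$, and open the gate. Give the foot $1$ to $K_c$ if $e$ is true, and to $W_e$ if $e$ is false.

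In the block of a variable, give the three wires, in the order of their starts, the feet
\[
\{0.5,\ 1\},\qquad \{1,\ 1.25\},\qquad \{1.75,\ 2.5\}.
\]
If the variable is true, open gate 1 and let the twins sit at gate 2. If it is false, open gate 2, give the negative wire the additional foot $2$, and let the twins sit at gate 1. No other gates are open.

Conditions (P1) and (P2) hold by inspection. For (P3), the clause regions are noncrossing by Lemma~\ref{lem:arrange}(3), and each pair of twins lies in a block where no other child of $N$ has a foot. The wires are noncrossing by Lemma~\ref{lem:arrange}(2). Their only shared feet are at gate 1 of each block, where the two companions adjoin.

For (P4), no open gate is a foot of both a child of $N$ and a child of $S$, and no twin has a foot at an open gate. Each $K_c$ has a foot at an open gate, since $c$ has a true occurrence. Each $W_e$ has one in its block if $e$ is true, and in its port if $e$ is false. These are exactly the required contacts.
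\end{proof}

Lemmas~\ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:draw} prove Theorem~\ref{thm:main}.

\section{Bounding the Width}\label{sec:width}

\subsection{Width Four}

The models above can have width five, because two wires may use the same open gate. One more level of nesting avoids this.

\begin{theorem}\label{thm:four}
It is NP-hard to distinguish nested tables that have a model of width at most four from those that have no model.
\end{theorem}

\begin{proof}
Use the pattern $(+,-,+)$, and give each block five regions $x_0,\dots,x_4$. Give $N$ a child $M$, whose base consists of all ports and the regions $x_0,x_1,x_2$ of every block. The clause regions become children of $M$, and keep their bases and demands. Each variable has the following regions, where $W^1,W^2,W^3$ are its wires in the order of their starts. The base of each wire also includes its port. The only companions are the twins.
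\[
\begin{array}{lllll}
\text{region} & \text{parent} & \text{base in block} & \text{demand} & \text{gates in block}\\ \hline
\text{northern twins} & M & x_0,x_1,x_2 & & \text{guard }1,2\\
\text{relay }R & N & x_2,x_3,x_4 & (R,S) & 3,4\text{ available}\\
W^1\text{ (positive)} & S & x_0,x_1 & (N,W^1) & 1\text{ available}\\
W^2\text{ (negative)} & S & x_1,x_2,x_3 & (M,W^2) & 2\text{ available}\\
W^3\text{ (positive)} & S & x_3,x_4 & (N,W^3) & 4\text{ available}\\
\text{southern twins} & W^2 & x_1,x_2,x_3 & & \text{guard }2,3
\end{array}
\]
Gate 3 is not available to $(M,W^2)$, because $x_3$ is not in the base of $M$.

Suppose there is a model, and apply Lemma~\ref{lem:route}. Make a variable false if $(M,W^2)$ is routed through gate 2 of its block, and true otherwise. For a false variable gate 2 is not shut, so gates 1 and 3 are both shut. Then $(R,S)$ uses gate 4, and since $R$ and $W^3$ are disjoint, $(N,W^3)$ does not. So neither positive wire is routed in the block. It follows that every wire routed in its block belongs to a true occurrence. As in Lemma~\ref{lem:sound}, every clause has such an occurrence, and $\varphi$ is satisfied.

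Conversely, fix a satisfying assignment. Treat the ports as in Lemma~\ref{lem:complete}; in addition, when a negative wire receives the foot $1$ in its port, give that foot to $M$. In each block, give $W^1$ the feet $0.5,1.25$, give $W^3$ the feet $3.75,4.5$, and give $R$ the feet $2.75,3.5,4.5$. Then proceed as follows, where ``open for'' means that the gate is open and is a foot of the named regions.
\[
\begin{array}{cll}
\text{gate} & \text{variable true} & \text{variable false}\\ \hline
1 & \text{open for }W^1 & \text{northern twins sit here}\\
2 & \text{both pairs of twins sit here} & \text{open for }M\text{ and }W^2\\
3 & \text{open for }R & \text{southern twins sit here}\\
4 & \text{open for }W^3 & \text{open for }R
\end{array}
\]
Finally, $M$ and each $W^2$ receive all the feet of their children.

Conditions (P1) and (P2) again hold by inspection. Within a block, the feet of $M$ lie in $[0.5,2.5]$ and those of $R$ in $[2.75,4.5]$. The feet of $W^1,W^2,W^3$ lie in $[0.5,1.25]$, $[1.5,3.5]$, $[3.75,4.5]$, respectively. Together with Lemma~\ref{lem:arrange}, this gives (P3).

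At each open gate, the regions with a foot there are exactly the ancestors of the two members of one demand, and every demand occurs in this way. This gives (P4), and shows that each open gate has load four. At every other gate $n_i,s_i\le 2$. By Lemma~\ref{lem:draw}, there is a model of width four.
\end{proof}

\subsection{Width Three}

Two regions are \emph{comparable} if one is inside the other. A table without overlaps can have a model only if it satisfies the following conditions.
\begin{enumerate}
\item[(H1)] ``Inside'' is the proper-descendant relation of a rooted forest.
\item[(H2)] If $U$ meets $W$, and $U$ is inside a region $V$ incomparable with $W$, then $V$ meets $W$. If the kind of inclusion is specified, then $U$ is tangentially inside $V$.
\end{enumerate}
Indeed, two regions containing a common region have intersecting interiors, so they are comparable. In (H2), a point of $U\cap W$ must lie on the boundaries of both $U$ and $V$.

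A \emph{clustered graph} is a graph with a family of vertex sets, called clusters, any two of which are nested or disjoint. It is \emph{c-planar}~\cite{FCE} if it has a plane drawing with a disc for each cluster, containing exactly the vertices of that cluster, such that the discs are nested or disjoint as the clusters are, their boundaries are disjoint, and each edge crosses each boundary at most once. Fulek and T\'oth~\cite{FT} showed that c-planarity can be tested in polynomial time; see also~\cite{BFR}.

\begin{theorem}\label{thm:three}
We can decide in polynomial time whether a nested table has a model of width at most three.
\end{theorem}

\begin{proof}
Reject unless (H1) and (H2) hold. Call a meeting pair $\{U,W\}$ \emph{minimal} if neither member meets a child of the other. By (H2), two incomparable regions meet exactly when they are ancestors of the two members of a minimal pair.

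Form a clustered graph with one cluster for each region, nested according to the forest. Give each cluster an isolated vertex of its own. For each minimal pair $\{U,W\}$, add an edge between two new vertices, one in $U$ and one in $W$, neither belonging to a smaller cluster. We claim that the required model exists if and only if this clustered graph is c-planar.

Given a c-planar drawing, take the edge of each minimal pair $\{U,W\}$, and contract its portion between the boundaries of $U$ and $W$ to a point. The clusters remain discs, and the new point lies in exactly the ancestors of $U$ and of $W$. This gives a model of width at most two.

Conversely, take a model of width at most three. Choose a common point for each minimal pair, and let $P$ be the set of chosen points. Process the regions from the roots down. For a region $U$, take an embedding of $U$ into itself that fixes the points of $P$ on its boundary and sends all other points into its interior. Apply it to $U$, to the regions inside $U$, and to $P\cap U$. This preserves inclusions and all incidences with $P$. At the end, different boundaries intersect only in $P$. They thus form a finite plane graph, which we make polygonal by a homeomorphism of the plane.

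Take a small round disc $D$ about each $p\in P$. A region with $p$ on its boundary intersects $D$ in a sector. Replace the two radii of each sector by the chord joining their ends. The arcs of the sectors are nested or disjoint, and have distinct endpoints, so all boundaries are now disjoint.

If the minimal pair $\{U,W\}$ chose $p$, then $U$ and $W$ were minimal among the regions containing $p$. By the width bound, there are at most three such regions. Mark an interior point on the arc of each, and draw the edge for each pair that chose $p$ as the segment between its two marks, slightly shortened at both ends. With at most three marks, these segments are disjoint. Each crosses each chord at most once. After adding the isolated vertices, we have a c-planar drawing.
\end{proof}

\section{Classifying the Vocabularies}\label{sec:vocab}

A \emph{vocabulary} is a subset of $\{\DC,\EC,\PO,\TPP,\NTPP\}$. Its \emph{inference problem} asks whether a given table, using only these relations, has a model.

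\begin{theorem}\label{thm:dichotomy}
The inference problem for a vocabulary is NP-complete if the vocabulary contains $\{\DC,\PO\}$, $\{\EC,\PO\}$, or $\{\DC,\EC,\TPP\}$. Otherwise it is solvable in polynomial time.
\end{theorem}

\subsection{Hard Vocabularies}

All these problems are in NP~\cite{SS,SSS}. The problem for $\{\DC,\PO\}$ is string graph recognition~\cite{GPP}, which is NP-hard~\cite{K}. The problem for $\{\DC,\EC,\TPP\}$ is NP-hard by Theorem~\ref{thm:main}.

For $\{\EC,\PO\}$ we use \emph{outerstring graphs}, the intersection graphs of curves that lie in a disc (or a half-plane) and have one endpoint on its boundary. Their recognition is NP-hard by work of Middendorf and Pfeiffer~\cite{MP}; see the account in~\cite{RW}.

\begin{lemma}
Given a graph $G$, form a table with a region $U_v$ for each vertex and one more region $Z$. Let $U_u$ and $U_v$ overlap when $\{u,v\}$ is an edge, and let all other pairs meet. This table has a model if and only if $G$ is an outerstring graph.
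\end{lemma}

\begin{proof}
Represent an outerstring graph by simple polygonal curves in the upper half-plane, each touching the axis only at its own endpoint. Thicken them to thin strips, and collapse the axis to the origin by sending $(s,t)$ to the point with radius $t$ and angle $\operatorname{arccot}s\in(0,\pi)$. Add a round disc $Z$ touching the origin from below. This is a model.

Conversely, take a model. For each edge $\{u,v\}$, choose a common interior point of $U_u$ and $U_v$. In each $U_v$, draw an arc that visits its chosen points and then ends at a point of $Z$, staying in the interior of $U_v$ until that point. Enlarge $Z$ to a region $Z'$ that has $Z$ in its interior and misses the initial part of every arc, up to its last chosen point. Stop each arc when it first reaches $Z'$. The shortened arcs lie in the interiors of their regions, so their intersection graph is $G$. They lie in the closed disc complementary to $Z'$ on the sphere, and end on its boundary.
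\end{proof}

\subsection{Easy Vocabularies}

A vocabulary containing none of the three hard sets is a subset of one of the four below. Write $U<V$ when $U$ is inside $V$. We first check that $<$ is a strict partial order, and that the following necessary condition holds.
\begin{enumerate}
\item[(T)] If $U<W<V$ and the inclusion $U<V$ is tangential, then so are $U<W$ and $W<V$.
\end{enumerate}
By (T), if $U<V$ is tangential, then so is every inclusion within the interval $[U,V]=\{W:U\le W\le V\}$. In the vocabularies without overlaps we also check (H1) and (H2).

\case{1} $\{\DC,\EC,\NTPP\}$. By (H2), regions that meet are siblings, where the roots count as siblings. The meeting relation on each family of siblings must be a map graph. This is also sufficient, since a small copy of a map of the children fits in the interior of the parent. We test each family by Thorup's algorithm~\cite{T}. This is our only use of that result.

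\smallskip
In the remaining cases we show that the checks already guarantee a model. We use polar coordinates $(r,\theta)$.

\case{2} $\{\PO,\TPP,\NTPP\}$. Call a positive function $\rho$ on the regions \emph{admissible} if $U<V$ implies $\rho(U)\le\rho(V)$, with strict inequality for strict inclusions. Whenever $U\not\le V$, a linear extension gives an admissible function with $\rho(U)>\rho(V)$. Whenever $U<V$ is tangential, there is an admissible function with $\rho(U)=\rho(V)$: take a linear extension in which $[U,V]$ is consecutive, and give that whole interval one value.

Assign these functions to distinct directions $\theta$, and interpolate linearly between them. Every resulting function $\rho_\theta$ is admissible. The regions $U=\{r\le\rho_\theta(U)\}$ have exactly the prescribed inclusions and tangencies. They all have the origin in their interiors, so incomparable regions overlap.

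\case{3} $\{\DC,\TPP,\NTPP\}$. Give each region a closed arc $I_U$ of directions and radii $0<b_U<h_U$. Choose them so that siblings have disjoint arcs, and so that $I_U$ and $[b_U,h_U]$ lie in the interiors of the corresponding sets for the parent. The sectors $\{\theta\in I_U,\ b_U\le r\le h_U\}$ realize the table, except that all inclusions are strict.

For each tangential pair $U<V$, choose a small arc in the interior of $I_U$, making all these arcs disjoint. Over it, add a spike to each $W$ with $U\le W<V$: raise the outer radius linearly from $h_W$ at the two ends to $h_V$ at the midpoint. This creates exactly the tangencies within $[U,V]$, all of which are prescribed.

\case{4} $\{\EC,\TPP,\NTPP\}$. Call a region \emph{central} if it is comparable with every other region. Ancestors of central regions are central. Suppose $U<V$ and some $W$ is incomparable with $V$. Then $W$ is incomparable with $U$, so it meets $U$, and $U<V$ is tangential by (H2). Thus every inclusion in a noncentral region is tangential.

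Repeat the construction of Case~3, with $b_U=0$ for every region and with $I_U$ the whole circle for each central region. The origin is now interior to the central regions, and on the boundary of all the others. So incomparable regions meet, inclusions in noncentral regions are tangential, and the spikes supply exactly the remaining tangencies.

\smallskip
This completes the proof of Theorem~\ref{thm:dichotomy}.

\section{Concluding Remarks}

In Cases~2 through~4, the conditions we checked involve only three regions at a time. So, unless $\mathrm P=\mathrm{NP}$, map graph recognition is the only tractable case of the classification in which the plane imposes any further constraint.

Our reductions let a province meet a neighboring country without meeting any listed province of that country. This cannot happen if every non-leaf region is the union of its children. We do not know the complexity of that variant beyond the case treated by Chen and He~\cite{CH}. We also do not know whether the problem is hard when only one region has subregions; our construction needs one on each side of the ring.

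\begin{thebibliography}{99}

\bibitem{BFR} T. Bl\"asius, S. D. Fink, and I. Rutter. Synchronized planarity with applications to constrained planarity problems. \emph{ACM Trans. Algorithms} 19 (2023).

\bibitem{CGP} Z.-Z. Chen, M. Grigni, and C. H. Papadimitriou. Map graphs. arXiv:cs/9910013, 1999. Numbered references are to this version. See also \emph{J. ACM} 49 (2002), 127--138.

\bibitem{CH} Z.-Z. Chen and X. He. Hierarchical topological inference on planar disc maps. \emph{Proc. COCOON}, 2000.

\bibitem{CHK} Z.-Z. Chen, X. He, and M.-Y. Kao. Common-face embeddings of planar graphs. \emph{SIAM J. Comput.} 32 (2003), 408--434.

\bibitem{DJPSY} E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour, and M. Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23 (1994), 864--894.

\bibitem{FCE} Q.-W. Feng, R. F. Cohen, and P. Eades. Planarity for clustered graphs. \emph{Proc. ESA}, 1995, 213--226.

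\bibitem{FT} R. Fulek and C. D. T\'oth. Atomic embeddability, clustered planarity, and thickenability. \emph{J. ACM} 69 (2022).

\bibitem{GPP} M. Grigni, D. Papadias, and C. H. Papadimitriou. Topological inference. \emph{Proc. IJCAI}, 1995.

\bibitem{K} J. Kratochv\'{\i}l. String graphs II: Recognizing string graphs is NP-hard. \emph{J. Combin. Theory Ser. B} 52 (1991), 67--78.

\bibitem{L} D. Lichtenstein. Planar formulae and their uses. \emph{SIAM J. Comput.} 11 (1982), 329--343.

\bibitem{MP} M. Middendorf and F. Pfeiffer. Weakly transitive orientations, Hasse diagrams and string graphs. \emph{Discrete Math.} 111 (1993), 393--400.

\bibitem{RCC} D. A. Randell, Z. Cui, and A. G. Cohn. A spatial logic based on regions and connection. \emph{Proc. KR}, 1992, 165--176.

\bibitem{RN} J. Renz and B. Nebel. On the complexity of qualitative spatial reasoning: A maximal tractable fragment of the Region Connection Calculus. \emph{Artificial Intelligence} 108 (1999), 69--123.

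\bibitem{RW} A. Rok and B. Walczak. Outerstring graphs are $\chi$-bounded. \emph{SIAM J. Discrete Math.} 33 (2019); arXiv:1312.1559.

\bibitem{SSS} M. Schaefer, E. Sedgwick, and D. \v{S}tefankovi\v{c}. Recognizing string graphs in NP. \emph{J. Comput. System Sci.} 67 (2003), 365--380.

\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}. Decidability of string graphs. \emph{J. Comput. System Sci.} 68 (2004), 319--334.

\bibitem{T} M. Thorup. Map graphs in polynomial time. \emph{Proc. FOCS}, 1998, 396--405.

\end{thebibliography}

\end{document}
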